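\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\sci}[2]{#1\times10^{#2}}

\title{\boldmath Closing the window on 4 -- 20 GeV Dark Matter with moderate interaction with nucleons, for any speed distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use CRESST-III and SuperCDMS-CPD data to limit the spin-independent cross section of Dark Matter on nucleons without a halo model. The velocity distribution is arbitrary, provided half of the DM enters the Solar System from north of the ecliptic at less than 800 km/s. We exclude 0.1 -- 3 $\mu$b for masses of 4 -- 8 GeV, so slow or co-rotating DM cannot reopen this part of the $\mu$b window. For 5 -- 20 GeV we exclude everything from 1 $\mu$b down to $\sci{3}{-35}\,{\rm cm}^2$, over a hundred times below the reach of cosmic-ray upscattering searches.
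\end{abstract}

\section{Introduction}
Direct detection limits on Dark Matter (DM) are usually quoted for a single halo model. The choice matters most at masses of a few GeV, where a slower halo can put the entire signal below threshold.

A window at DM-nucleon cross sections $\sigma_p\sim\mu{\rm b}=10^{-30}\,{\rm cm}^2$ was studied in~\cite{SGED,ZF}. Mahdawi and Farrar~\cite{MF}, MF below, closed it for masses of 1 -- 8 GeV by reanalyzing XQC and DAMIC with the standard velocity distribution. Low-threshold surface data have since covered it with a wide margin, for the same distribution~\cite{EK,HM,MF2,Cappiello}. MF also pointed out that the window reopens if the DM is slow relative to us, as it would be if it co-rotated with the Galactic disk~\cite{Farrar}. DAMIC, for instance, needs speeds above 130 km/s everywhere in the window.

Existing limits that avoid an assumption about the velocity distribution have other costs. Those from structure formation~\cite{Rogers} and from DM accumulated in the Earth~\cite{NFM} lie above the window. Cosmic-ray upscattering~\cite{BP,ABK} does reach the window, but requires the cross section at relativistic energies. The best value quoted by LZ for that channel is $\sci{3.9}{-33}\,{\rm cm}^2$, for sub-GeV masses~\cite{LZ}, and such limits weaken for heavier DM. Ferrer, Ibarra and Wild~\cite{FIW}, see also~\cite{IR}, obtained much stronger halo-independent limits by decomposing the DM into streams. They cover the slow streams with neutrino telescopes, so the DM must annihilate in the Sun. Recent work on slow DM considers quantum sensors~\cite{CGTY} and projections for superfluid helium~\cite{GHP}.

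Here we show that existing nuclear recoil data already cover the slow streams. The Sun accelerates every Galactic particle to at least 42 km/s at the Earth's orbit, and splits every stream into two branches with opposite angular momenta. One of these always meets the Earth at 51.6 km/s or more. The two-branch solution is classical~\cite{DC,SW,AG}, and the stream decomposition is that of~\cite{FIW}. Our contribution is a lower bound on the detectable flux, uniform over streams and including shielding, and the limits that follow from it. We know of no earlier limit of this kind from the direct detection of halo particles alone.

CRESST-III~\cite{CRESST} operated a CaWO$_4$ calorimeter with a 30.1 eV threshold at Gran Sasso for over a year. Its low rate fixes the lower edge of our excluded region, but the rock above it is opaque at $\sigma_p\sim\mu$b.

The SuperCDMS Cryogenic PhotoDetector~\cite{CPD}, CPD below, was a silicon calorimeter with a 16.3 eV threshold, run above ground. It reaches the window, but it took data for only one day, during which a stream could have been moving along with the Earth. We prove that the second branch is then dense enough, fast enough and high enough in the sky to be seen.

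Together the two experiments close the window for 4 -- 8 GeV for any speed distribution, and exclude more than four continuous decades of cross section for 5 -- 20 GeV (table~\ref{t:all}). Our argument does not cover 1 -- 4 GeV. Every number follows from the closed formulas below, with no simulation.

\section{Preliminaries}
We adopt the interaction used by MF: elastic, velocity-independent scattering, with
\beq
\sigma_A=\sigma_p\,A^2\,\mu_A^2/\mu_p^2
\label{e:sigma}
\eeq
at zero momentum transfer. Here $\mu_A$ and $\mu_p$ are the reduced masses of a DM particle of mass $m$ with a nucleus of mass $m_A=0.9315A$ GeV and with a proton. The local Galactic density is $\rho=0.3\,{\rm GeV\,cm^{-3}}$. Masses are given in GeV, and speeds in units of the Earth's orbital speed $V=29.78$ km/s.

A particle of speed $v$ produces a flat recoil spectrum ending at $\mathcal E_Av^2$, where
\beq
\mathcal E_A=2\mu_A^2V^2/m_A=19.74\,{\rm eV}\times\mu_A^2/m_A\;.
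\eeq
Consider a beam of density $\nu\rho$ and a target with mass fractions $x_A$. Integrating the standard spectrum~\cite{LS} over a window $[E_1,E_2]$ gives a rate per unit target mass
\beq
R\geq\epsilon\,\nu\,\frac{\rho\,\sigma_p}{2m\mu_p^2V}\,S(v)=C\,\epsilon\,\nu\,\frac{\sigma_p\,S(v)}{m\mu_p^2}\;,
\qquad S(v)=\sum_Ax_AA^2\,Y_A(v)\;,
\label{e:rate}
\eeq
\beq
Y_A=\min\{Y_A^<,\,Y^>\}\;,\qquad
Y_A^<(v)=\frac{\max\{\mathcal E_Av^2-E_1,\,0\}}{v}\;,\qquad
Y^>(v)=\frac{E_2-E_1}{v}\;.
\label{e:Y}
\eeq
The factor $\epsilon$ is a lower bound on the efficiency times the squared form factor. With $\sigma_p$ in cm$^2$ and $S$ in eV, $C=\sci{2.19}{33}\,{\rm g^{-1}day^{-1}}$. Note that $Y_A^<$ increases with $v$ while $Y^>$ decreases.\footnote{We omit the energy resolution of 4 -- 5 eV. Near $E_1$ the count is a convex function of the end point, so zero-mean smearing can only raise it. Near $E_2$ smearing costs less than 1\%.}

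Like MF, we model the overburden as a slab. We count only particles that cross it without scattering, which underestimates the signal. At zenith angle $\theta_z$ their fraction is $e^{-T\sigma_p/\cos\theta_z}$, with
\beq
T=\sci{6.022}{23}\,{\rm g^{-1}}\sum_AX_A\,A\,\mu_A^2/\mu_p^2\;,
\label{e:T}
\eeq
where $X_A$ is the vertical column density of element $A$. At latitude $\varphi$, a beam from declination $\delta$ has $\cos\theta_z\geq\zeta$ for a fraction
\beq
D(\delta,\zeta)=\frac1\pi\arccos\frac{\zeta-\sin\varphi\sin\delta}{\cos\varphi\cos\delta}
\label{e:D}
\eeq
of the sidereal day, with $D=1$ if the argument is below $-1$. The $\delta$-derivative of the argument has the sign of $\zeta\sin\delta-\sin\varphi$. We always take $\zeta<\sin\varphi$, so $D$ is non-decreasing in $\delta$.

We next find the beams produced by one stream, rederiving the solution of~\cite{DC,SW} in convenient variables. We take the Earth's orbit to be a circle of unit radius, so $GM_\odot=1$, and hold its orbital position fixed during any one day. Let $\hat r$ point from the Sun to the Earth, $\hat y$ along the Earth's velocity, and $\hat k$ to the north ecliptic pole. Far from the Sun the stream is uniform, with velocity
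\beq
\vec u=u\,(\cos\theta\,\hat r+\sin\theta\,\hat t\,)\;,\qquad
\hat t=\cos\iota\,\hat y+\sin\iota\,\hat k\;,\qquad 0<\theta<\pi\;.
\eeq
An orbit that reaches the Earth lies in the $(\hat r,\hat t\,)$ plane. Let $\psi$ be the polar angle in this plane and $L=r^2\dot\psi$. The heliocentric velocity obeys $d\vec w/d\psi=-\hat e_r/L=L^{-1}d\hat e_\psi/d\psi$. The particle starts in the direction $-\vec u$, where $\hat e_\psi=\sin\theta\,\hat r-\cos\theta\,\hat t$, and ends where $\hat e_\psi=\hat t$. Therefore
\beq
\vec w=\vec u+\frac{(1+\cos\theta)\,\hat t-\sin\theta\,\hat r}{L}\;.
\eeq
The orbit passes through the Earth when $\vec w\cdot\hat t=L$, that is, when
\beq
L^2-uL\sin\theta-(1+\cos\theta)=0\;.
\label{e:L}
\eeq
The roots $L=t_+>0$ and $L=-t_-<0$ define the \emph{primary} and \emph{secondary} branches. They satisfy
\beq
t_+-t_-=u\sin\theta\;,\qquad t_+t_-=1+\cos\theta\;,
\label{e:roots}
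\eeq
\beq
\vec w_\pm=a_\pm\hat r\pm t_\pm\hat t\;,\qquad a_\pm=u\cos\theta\mp\frac{\sin\theta}{t_\pm}\;,
\label{e:w}
\eeq
and energy conservation gives both branches $w^2=u^2+2$.

Particles with impact parameter $b=|L|/u$ in a ring of area $2\pi b\,db$ cross the unit sphere in an area $2\pi\sin\theta\,d\theta$, with radial speed $|a|$. Their density relative to that at infinity is thus $\nu=|L\,dL/d\theta|/(u|a|\sin\theta)$. Differentiating eq.~\eqref{e:L} gives $(2L-u\sin\theta)\,dL/d\theta=La$, and $|2L-u\sin\theta|=t_++t_-$. The densities, and the speeds of $\vec v_\pm=\vec w_\pm-\hat y$ in the Earth's frame, are then
\beq
\nu_\pm=\frac{t_\pm^2}{t_+^2-t_-^2}\;,\qquad v_\pm^2=u^2+3\mp2t_\pm\cos\iota\;.
\label{e:branches}
\eeq
In particular $\nu_+\geq1$, and one branch always has $v\geq\sqrt3$, or 51.6 km/s. For $u\leq800$ km/s, both have $v<28$.

A branch may be counted only if it has not passed through the Sun. Its perihelion $r_p$ satisfies $L^2=u^2r_p^2+2r_p$, so it misses the Sun if
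\beq
L^2>u^2R_\odot^2+2R_\odot\;,\qquad R_\odot=0.00465\;.
\label{e:sun}
\eeq
The primary always qualifies. If $a_+\leq0$ it has not yet passed perihelion. If $a_+>0$ then $\cos\theta>0$ and $t_+^2\geq t_+t_->1$, while the right side of eq.~\eqref{e:sun} is below 0.03.

We call a stream \emph{northern} if $\vec u\cdot\hat k\leq0$ and $u\leq800$ km/s, and write $f_N$ for the fraction of the DM in such streams. Our one assumption on the velocity distribution is
\beq
f_N\geq1/2\;.
\label{e:fN}
\eeq
The speed cut is roughly the condition of being bound to the Galaxy. The condition on direction is also mild. In Galactic coordinates $\hat k=(-0.10,0.86,0.50)$, and the Sun's peculiar velocity is $(11.1,12.2,7.3)$ km/s~\cite{SBD}. DM whose mean motion lags circular rotation by $v_{\rm lag}\geq0$ therefore has $\langle\vec u\rangle\cdot\hat k=-13\,{\rm km/s}-0.86\,v_{\rm lag}<0$. If its distribution is symmetric about the mean, at least half comes from the north, for any dispersion and any degree of co-rotation.

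Suppose every northern stream supplies, during a fraction $d$ of the live time, a branch with $\cos\theta_z\geq\zeta$ and $\nu S(v)\geq S_0$. The rate is linear in the velocity distribution, and all omitted contributions are non-negative. If the data bound the mean rate by $R_{\max}$, eqs.~\eqref{e:rate} and~\eqref{e:T} exclude $\sigma_p$ whenever
\beq
\sigma_p\,e^{-T\sigma_p/\zeta}\;\geq\;\sigma_0\equiv\frac{R_{\max}\,m\mu_p^2}{C\,\epsilon\,f_N\,d\,S_0}\;.
\label{e:master}
\eeq
The left side has a single maximum, so the solutions form an interval. We use $\zeta=1/10$ for lower edges and $\zeta=1/3$ for upper edges. In every row of tables~\ref{t:cresst} and~\ref{t:cpd} both intervals contain $\sigma_p=1/(10T)$, so their union has no gap. Finally, $S(v)$, $T$ and $m\mu_p^2$ are all non-decreasing in $m$. We cover a whole mass range by evaluating $S_0$ at its lower end, and $T$ and $m\mu_p^2$ at its upper end.

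\section{CRESST-III bounds}
The CRESST-III data were taken from October 2016 to January 2018~\cite{CRESST}. We treat the live time as uniform over the day and the year. For such an exposure the primary branch is sufficient.

\subsection{Velocity distribution and geometrical shielding factors}
Since $\hat y$ reverses after six months, any stream has $\vec u\cdot\hat y\leq0$, or $\cos\iota\leq0$, for at least half of the year. During that time eq.~\eqref{e:branches} gives $\nu_+\geq1$ and $\sqrt3\leq v_+<28$. We may therefore take
\beq
S_0=\sum_Ax_AA^2\min\{Y_A^<(\sqrt3),\,Y^>(28)\}\;.
\label{e:S0}
\eeq

For a northern stream, $\vec v_+\cdot\hat k=t_+\sin\iota\leq0$. However strongly it is deflected, the primary still arrives from north of the ecliptic, and hence from $\delta\geq-23.44^\circ$. At $\varphi=42.45^\circ$, eq.~\eqref{e:D} gives $D>0.31$ for $\zeta=1/10$ and $D>0.15$ for $\zeta=1/3$. Including the half year, $d=0.155$ and $0.075$ respectively.

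\subsection{Cross section limits}
CRESST-III found 441 events in its acceptance region, in a gross exposure of 5689 g$\cdot$days. The 90\% CL Poisson limit is 470 events, so $R_{\max}=0.0826\,{\rm g^{-1}day^{-1}}$ with no background subtraction.

We count signal only between $E_1=40$ eV and $E_2=1$ keV. The collaboration quotes an average signal survival probability of 65\%, with a reduction below 0.4 keV, for which we allow by adopting 40\%. The acceptance region runs from the mean of the oxygen band down to the 99.5\% boundary of the tungsten band, so it keeps at least 49\% of each type of recoil. The squared Helm form factor is at least 0.92. These give $\epsilon=0.18$.

The values of $x_AA^2$ are 56.9, 222 and 21630 for O, Ca and W. We model the overburden of $\sci{3.6}{5}\,{\rm g\,cm^{-2}}$ as CaCO$_3$ and count its carbon as oxygen (60\% O, 40\% Ca), which overestimates $T$. For $f_N=1/2$,
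\beq
\sigma_0=\frac{m\mu_p^2}{S_0}\times
\begin{cases}
\sci{2.70}{-33}\,{\rm cm^2}&\zeta=1/10\\
\sci{5.59}{-33}\,{\rm cm^2}&\zeta=1/3\;.
\end{cases}
\eeq
Table~\ref{t:cresst} lists the inputs and the intervals that follow from eq.~\eqref{e:master}.

\begin{table}[t]\centering\small
\begin{tabular}{||c|c|c|c|c|c|c||}\hline
$m$ (GeV)&Nuclei&$\mathcal E_A$ (eV)&$S_0$ (eV)&$m\mu_p^2$&$T$ ($10^{32}{\rm cm^{-2}}$)&Excluded $\sigma_p$ (cm$^2$)\\\hline\hline
5 -- 6&O&18.56&515&3.95&1.99&$\sci{2.2}{-35}$ -- $\sci{8.8}{-33}$\\
6 -- 8&O&24.2&1070&5.64&2.94&$\sci{1.5}{-35}$ -- $\sci{5.9}{-33}$\\
8 -- 12&O, Ca&35.9, 22.97&5650&9.09&5.00&$\sci{4.5}{-36}$ -- $\sci{4.0}{-33}$\\
12 -- 20&O, Ca&58.5, 43.6&9500&16.1&9.21&$\sci{4.9}{-36}$ -- $\sci{1.9}{-33}$\\
20 -- 100&W&36.9&$\sci{7.3}{5}$&86.4&33.7&$\sci{3.3}{-37}$ -- $\sci{6.8}{-34}$\\\hline
\end{tabular}
\caption{CRESST-III exclusion for $f_N\geq1/2$. Only the listed nuclei are kept in eq.~\eqref{e:S0}. $\mathcal E_A$ and $S_0$ refer to the lowest mass in each row, $m\mu_p^2$ and $T$ to the highest. Intervals are rounded inward.}
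\label{t:cresst}
\end{table}

\subsection{Sensitivity to the DM arrival direction}\label{s:dir}
Condition~\eqref{e:fN} enters only because the Earth is opaque. The lower edges scale nearly as $1/f_N$, and the upper edges depend on $f_N$ logarithmically.

At the smallest cross sections the condition on direction can be removed. For the half day around its transit, any direction on the sky is at most $42.45^\circ$ below the horizon at Gran Sasso. The chord through the Earth is then at most 8600 km long and avoids the core, with density below $5\,{\rm g\,cm^{-3}}$~\cite{PREM}. We round the mantle composition~\cite{MS} toward heavier nuclei, to 44\% O, 46\% Si and 10\% Fe. At $m=20$ GeV the optical depth is then below $\sci{1.1}{37}\,{\rm cm^{-2}}\,\sigma_p$.

This optical depth replaces $T\sigma_p/\zeta$ in eq.~\eqref{e:master}. With $d=1/4$ and $f_N$ replaced by 1, we have $\sigma_0=\sci{1.85}{-38}\,{\rm cm^2}$. At this mass, $\sci{3}{-38}\leq\sigma_p/{\rm cm^2}\leq\sci{2}{-37}$ is therefore excluded for \emph{every} distribution with speeds below 800 km/s.

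\section{CPD bounds}
CPD collected 9.9 g$\cdot$days at SLAC, $\varphi=37.42^\circ$, in a 22-hour run on 9 -- 10 September 2018~\cite{CPD}. On a single day $v_+$ can be as small as $\sqrt2-1$, or 12 km/s, so we need both branches.

\subsection{Flux in the secondary branch}
Drop the subscript $A={\rm Si}$. Fix a speed $v_0$ with $0.85\leq v_0\leq1.6$, and choose $E_1\leq5\mathcal E/2$. If $v_+\geq v_0$, the primary gives
\beq
\nu_+Y(v_+)\geq\min\{Y^<(v_0),\,Y^>(28)\}\;.
\label{e:case1}
\eeq
For the rest of this subsection suppose instead that $v_+<v_0$.

\textit{Step 1: The secondary is fast.} By eq.~\eqref{e:branches},
\beq
2t_+\cos\iota>u^2+3-v_0^2\geq u^2+0.44=w^2-1.56\;.
\label{e:slow}
\eeq
Since $t_+\leq w$, and $(w^2-1.56)/2w$ increases with $w\geq\sqrt2$, we obtain $\cos\iota>0.155$. Hence $v_-^2\geq u^2+3$. The triangle inequality also gives $v_-\leq w+1\leq v_0+2$.

\textit{Step 2: Its density is fixed by the primary.} Let $\kappa=t_+/t_-$, so that $\nu_-=1/(\kappa^2-1)$. Eqs.~\eqref{e:L} -- \eqref{e:w} give
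\beq
\kappa=\frac{t_+^2}{1+\cos\theta}=1+u\,t_+\tan\frac\theta2\;,\qquad
u-a_+=\tan\frac\theta2\left(u\sin\theta+\frac{1+\cos\theta}{t_+}\right)=t_+\tan\frac\theta2\;.
\eeq
Therefore
\beq
\kappa=1+u^2-u\,a_+\;\leq\;2(1+u^2)\;,
\label{e:kappa}
\eeq
where we used $u|a_+|\leq uw\leq u^2+1$. With step 1, this implies $v_-^2\geq\max\{3,\,2+\kappa/2\}$.

\textit{Step 3: The density cannot be small.} Put $s=t_+-1$. Then $a_+^2+s^2\leq v_+^2<v_0^2$, and
\beq
u^2=a_+^2+t_+^2-2<v_0^2+2s-1\leq v_0^2+2v_0-1\;.
\label{e:umax}
\eeq
Inserting this in eq.~\eqref{e:kappa} and applying the Cauchy--Schwarz inequality,
\beq
\kappa<v_0^2+2s+u|a_+|\leq v_0^2+v_0\sqrt{4+u^2}\leq K\equiv v_0^2+v_0\sqrt{v_0^2+2v_0+3}\;.
\eeq

\textit{Step 4: The secondary misses the Sun.} Eqs.~\eqref{e:slow} and~\eqref{e:kappa} give
\beq
t_-=\frac{t_+}{\kappa}>\frac{u^2+0.44}{4(u^2+1)}\geq0.11\;.
\eeq
By eq.~\eqref{e:umax}, $u<2.2$, for which eq.~\eqref{e:sun} requires only $t_->0.097$.

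\textit{Step 5: Minimize the rate.} The condition $E_1\leq5\mathcal E/2$ makes $[\mathcal E(2+\kappa/2)-E_1]/(\kappa-1)$ non-increasing in $\kappa$. Consequently
\beq
\frac{Y^<\big(\sqrt{\max\{3,\,2+\kappa/2\}}\,\big)}{\kappa^2-1}
\eeq
decreases for $\kappa\geq2$. It also decreases for $1<\kappa\leq2$, where its numerator is constant. This expression is a lower bound on $\nu_-Y^<(v_-)$, and it is smallest at $\kappa=K>2$. In addition, $\nu_-Y^>(v_-)\geq Y^>(v_0+2)/(K^2-1)$.

Combining these bounds with eq.~\eqref{e:case1}, we conclude that on any day, every stream with $u\leq800$ km/s has a branch that has not crossed the Sun and satisfies
\beq
\nu\,Y(v)\;\geq\;Y_0\equiv\min\left\{Y^<(v_0),\;Y^>(28),\;
\frac{Y^<\big(\sqrt{2+K/2}\,\big)}{K^2-1},\;\frac{Y^>(v_0+2)}{K^2-1}\right\}.
\label{e:Y0}
\eeq

\subsection{Geometrical shielding factors}
It remains to show that this branch rose above the horizon at SLAC. If it is the primary of a northern stream, it has $\delta\geq-23.44^\circ$ as before. The secondary comes from south of the ecliptic, and for it the date of the run matters.

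On 9 -- 10 September the Earth's heliocentric longitude is between $346^\circ$ and $349^\circ$. In the basis $(\hat r,\hat y,\hat k)$, the north celestial pole $\hat n$ then has $n_r<0$, $n_y>0.38$ and $0<n_k<0.918$. Eq.~\eqref{e:roots} gives $t_-\leq\sqrt2$. It also gives $\sin\theta/t_-=t_+\tan(\theta/2)\geq u(1-\cos\theta)$, so that $a_-\geq u>0$. Using $\cos\iota>0.155$, and hence $|\sin\iota|<0.988$,
\beq
\vec v_-\cdot\hat n=a_-n_r-n_y-t_-(n_y\cos\iota+n_k\sin\iota)<-0.38+0.8481\sqrt2<0.82\;.
\eeq
Since $v_-\geq\sqrt3$, the arrival direction $-\vec v_-/v_-$ has $\delta>-28.3^\circ$.

By eq.~\eqref{e:D}, either branch has $\cos\theta_z\geq1/10$ for at least 7.48 hours per sidereal day, and $\cos\theta_z\geq1/3$ for at least 3.62 hours. A 22-hour run can miss at most 1.94 of these hours. Whatever the starting time, we may take $d=0.25$ for $\zeta=1/10$ and $d=0.07$ for $\zeta=1/3$.

\subsection{Cross section limits}
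Heikinheimo et al.~\cite{fit} fitted the public CPD spectrum with
\beq
\frac{dR}{dE}=\left(\sci{1.41}{8}\,e^{-0.61x}+\sci{3.7}{4}\,x^{-2.7}+0.18\right){\rm eV^{-1}g^{-1}day^{-1}}\;,
\label{e:fit}
\eeq
where $x=E/{\rm eV}$. We take $E_2=240$ eV, the top of the CPD analysis range. The integral of eq.~\eqref{e:fit} is $106\,{\rm g^{-1}day^{-1}}$ for $E_1=30$ eV and $494\,{\rm g^{-1}day^{-1}}$ for $E_1=22$ eV. The 90\% CL Poisson corrections are below 5\%. Because we work from a fit, we allow much more, and set $R_{\max}=150$ and $1000\,{\rm g^{-1}day^{-1}}$ respectively.

The published spectrum is corrected for the selection cuts, and the form factor is negligible here. Our lower choice of $E_1$ is about 1.5 standard deviations above the trigger threshold, and we use $\epsilon=0.9$ for both choices. Random triggers throughout the run showed a 3.86 eV baseline, so a large signal could not have been hidden by pile-up.

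We use the collaboration's overburden: the atmosphere ($1030\,{\rm g\,cm^{-2}}$; 75.5\% N, 23.2\% O, 1.3\% Ar) and 5 cm of copper ($45\,{\rm g\,cm^{-2}}$). With $S_0=784\,Y_0$ and $f_N=1/2$,
\beq
\sigma_0=\frac{R_{\max}\,m\mu_p^2}{\sci{7.73}{35}\,d\,Y_0}\;{\rm cm^2}\;.
\eeq

Table~\ref{t:cpd} gives the results. As an example take 6 -- 8 GeV, with $v_0=1.35$. The four terms of eq.~\eqref{e:Y0} are 2.08, 7.5, 0.864 and 2.12 eV. Then $\sigma_0=\sci{5.07}{-33}\,{\rm cm^2}$ for $\zeta=1/10$ and $\sci{1.81}{-32}\,{\rm cm^2}$ for $\zeta=1/3$. At the two tabulated edges, the left side of eq.~\eqref{e:master} equals $\sci{5.17}{-33}$ and $\sci{2.0}{-32}\,{\rm cm^2}$, as required. The interaction length in silicon exceeds one meter throughout the table, which justifies the thin-target rate of eq.~\eqref{e:rate}.

\begin{table}[t]\centering\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{||c|c|c|c|c|c|c|c|c||}\hline
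$m$ (GeV)&$E_1$&$\mathcal E$&$v_0$&$K$&$Y_0$&$m\mu_p^2$&$T$ ($10^{29}{\rm cm^{-2}}$)&Excluded $\sigma_p$ (cm$^2$)\\\hline\hline
4 -- 5&22&9.10&1.60&7.296&0.236&3.12&2.6&$\sci{9.0}{-32}$ -- $\sci{3.2}{-30}$\\
5 -- 6&30&13.32&1.55&6.922&0.389&3.95&3.3&$\sci{8.2}{-33}$ -- $\sci{5.0}{-30}$\\
6 -- 8&30&18.00&1.35&5.525&0.864&5.64&4.6&$\sci{5.3}{-33}$ -- $\sci{3.8}{-30}$\\
8 -- 12&30&28.36&1.10&3.995&2.78&9.09&7.4&$\sci{2.6}{-33}$ -- $\sci{2.5}{-30}$\\
12 -- 20&30&51.1&0.85&2.702&7.5&16.1&12.7&$\sci{1.8}{-33}$ -- $\sci{1.4}{-30}$\\\hline
\end{tabular}
\caption{CPD exclusion for $f_N\geq1/2$, with the conventions of table~\ref{t:cresst}. $E_1$, $\mathcal E$ and $Y_0$ are in eV.}
\label{t:cpd}
\end{table}

\subsection{Limitations of the method}
The speed floor cannot be raised. A stream from the ecliptic pole has $\cos\iota=0$ all year, so $v_\pm\to\sqrt3$ as $u\to0$. Without help from noise fluctuations, a detector therefore needs a threshold below $3\mathcal E_A$ to give a limit of this kind. This is why our analysis stops near 4 GeV. The 1.5 eV threshold of TESSERACT~\cite{TESSERACT} meets the condition down to 0.85 GeV, but we have not derived a limit from those data.

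Our orbital model omits the Earth's eccentricity and rotation, each of which shifts velocities by less than 1 km/s. It also omits the Earth's gravity, which helps by adding 0.14 to $v^2$ and steepening descending trajectories. We assume the DM is smooth on the scale of the Solar System. Streams with $u\lesssim1$ km/s are sensitive to the planets and the Galactic tide, and should not be counted in $f_N$.

Like the two collaborations, we take the measured heat to be the recoil energy. If only a fraction $y$ were recorded, a possibility raised in~\cite{MF2}, $\mathcal E_A$ would become $y\mathcal E_A$ and the lowest accessible mass would rise. Eq.~\eqref{e:sigma} is likewise an assumption, and can fail near and above our upper edges~\cite{Digman}.

Finally, the CRESST-III survival probability, its uniform live time and the allowance on eq.~\eqref{e:fit} are our own choices in recasting published data. The feature most sensitive to them is the junction of the two experiments, between $10^{-33}$ and $10^{-32}\,{\rm cm^2}$, where the tabulated overlaps are narrow. By contrast, at 1 $\mu$b and 5 -- 8 GeV our lower bound on the CPD rate exceeds $R_{\max}$ more than tenfold.

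\section{Conclusion}
We have shown that Galactic DM cannot be hidden from present low-threshold detectors by making it slow, if its mass is at least 4 GeV. Solar gravity and the Earth's motion guarantee the fluxes of eqs.~\eqref{e:S0} and~\eqref{e:Y0} for every stream, and hence for every superposition of streams.

For 4 -- 8 GeV, CPD excludes 0.1 -- 3 $\mu$b. In this range the standard velocity distribution assumed by MF can be replaced by the single condition~\eqref{e:fN}, and co-rotation no longer reopens the window. Between 1 and 4 GeV we add nothing to existing limits.

Table~\ref{t:all} combines the two experiments. For 5 -- 100 GeV, its lower edges lie two to four orders of magnitude below the best cosmic-ray upscattering limit of LZ~\cite{LZ}. They require neither annihilation nor an extrapolation of the cross section to high energy. At 20 GeV, the band found in section~\ref{s:dir} is excluded with no condition on direction at all.

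\begin{table}[h]\centering
\begin{tabular}{||c|c|c||}\hline
$m$ (GeV)&Excluded $\sigma_p$ (cm$^2$)&Experiments\\\hline\hline
4 -- 5&$\sci{9.0}{-32}$ -- $\sci{3.2}{-30}$&CPD\\
5 -- 6&$\sci{2.2}{-35}$ -- $\sci{5.0}{-30}$&CRESST-III, CPD\\
6 -- 8&$\sci{1.5}{-35}$ -- $\sci{3.8}{-30}$&CRESST-III, CPD\\
8 -- 12&$\sci{4.5}{-36}$ -- $\sci{2.5}{-30}$&CRESST-III, CPD\\
12 -- 20&$\sci{4.9}{-36}$ -- $\sci{1.4}{-30}$&CRESST-III, CPD\\
20 -- 100&$\sci{3.3}{-37}$ -- $\sci{6.8}{-34}$&CRESST-III\\\hline
\end{tabular}
\caption{Cross sections excluded at 90\% CL for every mass in each range, and for every velocity distribution with $f_N\geq1/2$.}
\label{t:all}
\end{table}

\end{document}
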